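\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\dist{\operatorname{dist}}
\newcommand\SO{\mathrm{SO}}
\newcommand\calH{\mathcal H}
\newcommand\energy{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A Short Proof of the Energy Bounds for\\[1mm]
Paperboard Delamination Under Bending}\\[5mm]
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent Conti, Dondl and Orlik proved a scaling upper bound for the energy of
a bent multi-ply board whose plies may separate but must not interpenetrate. We
give a short proof of their theorem. The layers are bent along concentric
circles, and the resulting differences in length are stored in a family of rucks
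which are dilations of one another. The length constraint is then linear, and a
single differential inequality keeps the layers apart. One construction covers
all bending angles and all energetic regimes. We also include a condensed proof
of the accompanying lower bound.
\end{abstract}

\section{Introduction and motivation}

When multi-ply paperboard is folded, its plies come apart near the fold and the
inner ones buckle; see \cite{BP09} for experiments and simulations. Conti, Dondl
and Orlik \cite{CDO23} described this process by the sum of a nonlinear elastic
energy and a delamination energy. They consider a board of thickness $h$ and
length $2L$, made of $N$ plies with delamination cost $\gamma$, whose ends are
rotated by $\pm\alpha$. Their main theorem provides an injective deformation
with energy at most a constant times
\begin{equation}\label{eq:bound}
 \min\left\{\frac{\alpha^2h^3}{L},\;
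 \alpha^{1/3}\gamma^{2/3}h^{4/3}
 +\frac{\alpha\gamma^{1/2}h^{3/2}}{N^{1/2}}
 +\frac{\alpha^2h^3}{LN^2}
 +\frac{\alpha h^4}{L^2N^2}\right\}.
\end{equation}
They also prove a lower bound, under assumptions on the delaminated set, which
matches \eqref{eq:bound} in some regimes.

The difficulty in \eqref{eq:bound} is geometric. The separated layers must have
the same length between the two bonded ends, and they must not overlap. In
\cite{CDO23} this is achieved by a piecewise affine fold with rounded corners,
whose slope is limited by an implicitly defined critical angle. Injectivity is
checked by trigonometric estimates in an inner, an outer and a mixed case. Angles
above $\pi/4$ require two folds, and three parameters are optimized, separately
for small and for large $\alpha$. We know of no other proof.

The proof given here turns the board in one place and corrects the lengths in
another. It rests on three observations.
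\begin{itemize}
\item[-] If the layers turn along concentric arcs, they are disjoint for every
$\alpha\le\pi/2$, and their length is an affine function of their height $y$ in
the stack.
\item[-] The excess length of a ruck (a localized bump in a flat layer) is linear
under dilations. If the dilation factor is affine in $y$, one scalar equation
therefore makes all lengths equal.
\item[-] The layers in the ruck follow graphs $s\mapsto g(s,y)$. They are kept
apart by the inequality $\partial_yg\ge\sqrt{1+(\partial_sg)^2}$, which for
dilations of a cosine bump takes one line to check.
\end{itemize}
The resulting estimate has two parameters, which are chosen directly in terms of
the desired bound.

Several ingredients come from earlier work. From \cite{CDO23} we keep the
grouping of the plies into $n\le N$ layers, the classical plate ansatz in each
layer, and the idea of storing length in an inward buckle. A cosine bump was used
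by Koskinen \cite{Kos13} to model the onset of delamination in bent multilayers.
Stacks of parallel curves, which are the equality case of the above inequality,
are known in structural geology as parallel folds; see \cite{DHPB12}, where the
factor $\sqrt{1+(\partial_sg)^2}$ enters an approximate contact condition. Within
a single layer we use the standard argument for sets of positive reach
\cite{Fed59}. Our proof of the lower bound is a streamlined version of the
argument in \cite{CDO23}. No result of these papers is assumed. The upper bound
uses only calculus, and the lower bound quotes only the rigidity estimate of
\cite{FJM02}, as does the original.

Section~\ref{sec:model} recalls the model. The upper bound is proved in
Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:discussion} compares the two hinges.

\section{Problem setting and model}\label{sec:model}

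The theorems of \cite{CDO23} concern deformations of the form
$u(x_1,x_2)+x_3e_3$, so we work on the cross-section
$\omega_h:=(-L,L)\times(0,h)$. Let $h,L,\gamma>0$ and let $N\ge1$ be an integer.
The space $SBV^2_N(\omega_h;\R^2)$ consists of the special functions of bounded
variation $u$ with $\nabla u\in L^2$ whose jump set $J_u$ lies, up to a null set,
in $\{x_2\in\frac hN\Z\}$. The energy is
\begin{equation}
 \energy_h[u]:=\int_{\omega_h}W(\nabla u)\,dx+\gamma\calH^1(J_u),
\end{equation}
where for some $c_W\ge1$
\begin{equation}\label{eq:W}
 c_W^{-1}\dist^2(F,\SO(2))\le W(F)\le c_W\dist^2(F,\SO(2))
 \quad\text{for all }F\in\R^{2\times2}.
\end{equation}
We write $R_\theta$ for the counterclockwise rotation by $\theta$ and
$v^\perp:=R_{\pi/2}v$. The bend is imposed by
\begin{equation}\label{eq:bc}
 Du=R_\alpha\ \text{ for }x_1<-\frac L2,\qquad
 Du=R_{-\alpha}\ \text{ for }x_1>\frac L2.
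\end{equation}
Here $Du$ is the distributional gradient, so that each end moves as one rigid
body. The letter $C$ denotes constants which depend only on $c_W$.

\section{Scaling upper bounds for the energy}\label{sec:upper}

\subsection{First construction: Nested rucks in a flat stack}\label{sec:ruck}

Fix a length $\ell>0$, a height $\rho$ and a slope $\beta$ such that
\begin{equation}\label{eq:par}
 \rho>4\ell,\qquad 0\le\beta\le\min\{1,\ell/h\}.
\end{equation}
Let $\psi(\xi):=\beta(1+\cos\xi)$ for $|\xi|\le\pi$ and $\psi(\xi):=0$
otherwise. Then $\psi\in W^{2,\infty}(\R)$ and
\begin{equation}\label{eq:psi}
 0\le\psi\le2\beta,\qquad |\psi'|,|\psi''|\le\beta,\qquad
 \xi\psi'(\xi)\le0,\qquad (\psi')^2\le2\beta\psi,
\end{equation}
the last because $\sin^2\xi\le2(1+\cos\xi)$. For $s\in\R$ and $y\in[0,h]$ we set
\begin{equation}
 g(s,y):=\rho+y-\lambda(y)\,\psi\Big(\frac{s+2\pi\ell}{\lambda(y)}\Big),
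 \qquad \lambda(y):=\Big(2-\frac yh\Big)\ell\in[\ell,2\ell].
\end{equation}
The function $g$ is $C^1$, equals $\rho+y$ for $s\notin(-4\pi\ell,0)$, and obeys
\begin{equation}\label{eq:g}
 g>0,\qquad|\partial_sg|\le1,\qquad
 |\partial_s^2g|\le\frac\beta\ell\le\frac1h.
\end{equation}
By scaling, the graph of $g(\cdot,y)$ over $[-4\pi\ell,0]$ has length
\begin{equation}\label{eq:length}
 4\pi\ell+\lambda(y)\delta(\beta),\qquad\text{where}\quad
 \delta(\beta):=\int_{-\pi}^{\pi}\Big(\sqrt{1+\beta^2\sin^2\xi}-1\Big)d\xi
 \ge\beta^2.
\end{equation}
Here we used $\sqrt{1+a}-1\ge a/3$ for $a\in[0,1]$. Finally, with $\xi$ denoting
the argument of $\psi$, \eqref{eq:par} and \eqref{eq:psi} give the key inequality
\begin{equation}\label{eq:key}
 \partial_yg=1+\frac\ell h(\psi-\xi\psi')\ge1+\beta\psi
 \ge1+\frac12(\psi')^2\ge\sqrt{1+(\partial_sg)^2}.
\end{equation}
It ensures that there is room to thicken the graphs in the normal direction.

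\begin{lemma}\label{lem:ruck}
Assume \eqref{eq:par}, and let $0=b_0<b_1<\dots<b_n=h$. Let
$p_j(s):=(s,g(s,b_j))$, and let $\nu_j(s)$ be the upward unit normal to this
curve. Then the map
\[
 (j,s,r)\mapsto p_j(s)+r\nu_j(s),\qquad
 0\le j<n,\quad s<0,\quad 0\le r<b_{j+1}-b_j,
\]
is injective and takes values in the open quadrant $\{z_1<0<z_2\}$.
\end{lemma}

\begin{proof}
Write $p:=p_j(s)$, $v:=\nu_j(s)$ and $z:=p+rv$. We claim that
\begin{equation}\label{eq:between}
 g(z_1,b_j)\le z_2<g(z_1,b_{j+1}).
\end{equation}
From $|\partial_sg|\le1$ we get $|v_1|\le v_2$ and
$g(z_1,b_j)\le p_2+r|v_1|\le z_2$. On the other hand, \eqref{eq:key} and $|v|=1$
give
\[
 \frac{d}{dt}\big[g(s+tv_1,b_j+t)-p_2-tv_2\big]
 =\partial_yg+v\cdot(\partial_sg,-1)\ge0\qquad\text{for }0\le t\le r.
\]
The bracket vanishes at $t=0$, hence $z_2\le g(z_1,b_j+r)<g(z_1,b_{j+1})$. This
proves \eqref{eq:between}. As $g$ is positive and increasing in $y$, it follows
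that $z_2>0$ and that $z$ determines $j$. Moreover, $\partial_sg(0,b_j)=0$ and
\eqref{eq:g} imply $|v_1|\le|s|/h$, so that $z_1\le s+r|s|/h<0$.

Suppose now that $p+rv=\tilde p+\tilde r\tilde v$ are two representations of $z$
with the same $j$. By Taylor's formula and $|\partial_s^2g|\le1/h$, both
$|(\tilde p-p)\cdot v|$ and $|(\tilde p-p)\cdot\tilde v|$ are at most
$|\tilde p-p|^2/(2h)$. Therefore
\[
 |\tilde p-p|^2=(\tilde p-p)\cdot(rv-\tilde r\tilde v)
 \le\frac{r+\tilde r}{2h}\,|\tilde p-p|^2.
\]
Since $r,\tilde r<h$, we obtain $p=\tilde p$, and then $r=\tilde r$.
\end{proof}

\subsection{Second construction: A ruck followed by concentric bending}

We call $u\in SBV^2_N(\omega_h;\R^2)$ a \emph{hinge} if it is injective, obeys
\eqref{eq:bc}, belongs to $W^{1,\infty}(\omega_h\setminus\overline{J_u};\R^2)$,
and satisfies $\calH^1(\overline{J_u}\setminus J_u)=0$. These are the properties
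asserted in \cite[Theorem 3.4]{CDO23}.

\begin{lemma}\label{lem:hinge}
Let $\alpha\in(0,\frac\pi2]$, $n\in\{1,\dots,N\}$ and
$4\alpha^{1/3}h\le\ell\le L/64$. There is a hinge $u$ with
\begin{equation}\label{eq:hinge}
 \energy_h[u]\le C\left(\gamma(n-1)\ell+\frac{\alpha^2h^3}{n^2\ell}
 +\frac{\alpha h^4}{n^2\ell^2}\right).
\end{equation}
If $n=1$, the last term can be omitted.
\end{lemma}

\begin{proof}
\emph{Step 1. Parameters.}
Set $b_j:=\frac hN\lfloor jN/n\rfloor$ for $0\le j\le n$. The thicknesses
$h_j:=b_{j+1}-b_j$ lie in $(0,2h/n]$. Let $\rho:=8\ell/\alpha>4\ell$. The lower
bound on $\ell$ gives
\begin{equation}\label{eq:small}
 \frac{2\alpha h}{\ell}\le\frac{\alpha^{2/3}}2
 \le\min\Big\{1,\frac{\ell^2}{h^2}\Big\}.
\end{equation}
If $n=1$ we take $\beta:=0$. If $n\ge2$ we take $\beta\in(0,1]$ with
\begin{equation}\label{eq:beta}
 \delta(\beta)=\frac{2\alpha h}{\ell},
\end{equation}
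which exists because $\delta$ is continuous, $\delta(0)=0$ and $\delta(1)\ge1$.
In both cases $\beta^2\le2\alpha h/\ell$, so that \eqref{eq:par} holds.

\emph{Step 2. The deformation.}
For $0\le j<n$ consider the $C^1$ curve which consists of
\begin{itemize}
\item[(a)] the graph $p_j(s)$, $s<0$;
\item[(b)] the arc $(\rho+b_j)R_{-\theta}e_2$, $0\le\theta\le2\alpha$;
\item[(c)] the half-line $R_{-2\alpha}(s,\rho+b_j)$, $s>0$.
\end{itemize}
Let $f_j:\R\to\R^2$ run through it in this order with unit speed, with
$f_j(0)=(-4\pi\ell,\rho+b_j)$. By \eqref{eq:length}, the end of the arc is
reached at the parameter
\[
 d:=4\pi\ell+\lambda(b_j)\delta(\beta)+2\alpha(\rho+b_j).
\]
This number does not depend on $j$: for $n=1$ there is only one curve, and for
$n\ge2$ the middle term equals $2\alpha(2h-b_j)$ by \eqref{eq:beta}. In both
cases \eqref{eq:small} gives
$d\le4\pi\ell+16\ell+4\alpha h\le32\ell\le L/2$. We define $u:=R_\alpha w$ on
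$\omega_h$, where
\begin{equation}\label{eq:w}
 w(x):=f_j(x_1)+(x_2-b_j)f_j'(x_1)^\perp\qquad\text{for }b_j\le x_2<b_{j+1}.
\end{equation}
Then $w(x)=(x_1-4\pi\ell,\rho+x_2)$ for $x_1\le0$, and
$w(x)=R_{-2\alpha}(x_1-d,\rho+x_2)$ for $x_1\ge d$. Hence \eqref{eq:bc} holds.

The map $u$ is Lipschitz on each layer, and $J_u$ is the subset of
$(0,d)\times\{b_1,\dots,b_{n-1}\}$ where the two traces differ. Thus
$u\in SBV_N^2(\omega_h;\R^2)$ and
$u\in W^{1,\infty}(\omega_h\setminus\overline{J_u};\R^2)$. We can divide $[0,d]$
into finitely many compact intervals on each of which all traces are restrictions
of real analytic functions on $\R$. So $J_u$ is a finite union of segments, and
$\overline{J_u}\setminus J_u$ is finite.

\emph{Step 3. Injectivity.}
We measure polar angles clockwise from $e_2$. By Lemma~\ref{lem:ruck}, the points
of all layers which belong to part (a) are mapped by $w$ injectively into the
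sector of angles $(-\frac\pi2,0)$. On part (b) we have
$w=(\rho+x_2)R_{-\theta}e_2$ with $\theta\in[0,2\alpha]$. This value determines
$x_2$ and $\theta$, hence $j$ and $x_1$. On part (c), $w$ is a rigid motion with
values in the sector $(2\alpha,2\alpha+\frac\pi2)$. The three sectors are
disjoint because $2\alpha\le\pi$.

\emph{Step 4. Energy.}
We have $\calH^1(J_u)\le32(n-1)\ell$. The matrix with columns $f_j'$ and
$(f_j')^\perp$ is a rotation, so \eqref{eq:w} gives
$\dist(\nabla u,\SO(2))\le h_j|f_j''|$ in the $j$-th layer. The curvature
$|f_j''|$ vanishes outside $[0,d]$. It is at most $\beta/\ell$ on the graph, and
at most $1/\rho\le\alpha/\ell$ on the arc. Therefore
\[
 \int_{\omega_h}W(\nabla u)\,dx
 \le C\sum_{j=0}^{n-1}h_j^3\,d\,\frac{\alpha^2+\beta^2}{\ell^2}
 \le C\frac{(\alpha^2+\beta^2)h^3}{n^2\ell}.
\]
It remains to recall that $\beta^2\le2\alpha h/\ell$, and that $\beta=0$ if
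$n=1$.
\end{proof}

\subsection{Scaling upper bounds}

\begin{theorem}[{\cite[Theorem 3.4]{CDO23}}]\label{thm:upper}
Let $\eta:=1/320$. For all $0<h\le\eta L$, $\alpha\in(0,\frac\pi2]$, $\gamma>0$
and $N\ge1$ there is a hinge $u$ with
\[
 \energy_h[u]\le C\min\left\{\frac{\alpha^2h^3}{L},\;
 \alpha^{1/3}\gamma^{2/3}h^{4/3}
 +\frac{\alpha\gamma^{1/2}h^{3/2}}{N^{1/2}}
 +\frac{\alpha^2h^3}{LN^2}
 +\frac{\alpha h^4}{L^2N^2}\right\}.
\]
\end{theorem}

\begin{proof}
Set $\ell_0:=4\alpha^{1/3}h$ and $\ell_1:=L/64$, so that
$\ell_0\le5h\le\ell_1$. Lemma~\ref{lem:hinge} with $n=1$ and $\ell=\ell_1$ gives
the first bound. Denote the second one by $M=M_1+M_2+M_3+M_4$, with the summands
in the order displayed. We choose $n$ and $\ell$ so that each of the three terms
in \eqref{eq:hinge} is at most $CM$.

If $M/(\gamma N)>\ell_1$, take $n=N$ and $\ell=\ell_1$. The three terms are at
most $M$, $64M_3$ and $64^2M_4$.

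If $\ell_0\le M/(\gamma N)\le\ell_1$, take $n=N$ and $\ell=M/(\gamma N)$. The
three terms are at most $M$, $M_2^2/M\le M$ and $M_1^3/M^2\le M$.

If $M/(\gamma N)<\ell_0$, take $\ell=\ell_0$ and
$n=\lceil M/(\gamma\ell_0)\rceil\le N$. The first term is at most $M$. Since
$n\ell\ge M/\gamma$, the third is at most $M_1^3/M^2\le M$. The second equals the
third multiplied by $\alpha\ell_0/h=4\alpha^{4/3}\le8$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}[{\cite[Theorem 4.1]{CDO23}}]\label{thm:lower}
Let $\alpha\in(0,\frac\pi2]$, and let $u\in SBV^2_N(\omega_h;\R^2)$ obey
\eqref{eq:bc}. Suppose that there are $n\ge1$, $c_J>0$ and
$-\frac L2\le x_-\le x_+\le\frac L2$ such that, up to an $\calH^1$-null set,
\begin{equation}\label{eq:ansatz}
 J_u\subseteq(x_-,x_+)\times\{b_1,\dots,b_{n-1}\},
 \qquad\text{and}\qquad \calH^1(J_u)\ge c_J(n-1)(x_+-x_-).
\end{equation}
Then, with $c>0$ depending only on $c_W$ and $c_J$,
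\[
 \energy_h[u]\ge c\min\left\{\frac{\alpha^2h^3}{L},\;
 \frac{\alpha\gamma^{1/2}h^{3/2}}{N^{1/2}}+\frac{\alpha^2h^3}{LN^2},\;
 \frac{\alpha^2h^2}{N}\right\}.
\]
\end{theorem}

We write $e:=\dist^2(\nabla u,\SO(2))$ and use the following case of the rigidity
estimate \cite[Theorem 3.1]{FJM02}. If $T$ is a rectangle with sides in the ratio
$2:1$ and $u\in W^{1,2}(T;\R^2)$, then there is $R_T\in\SO(2)$ with
\begin{equation}\label{eq:fjm}
 \int_T|\nabla u-R_T|^2dx\le C\int_Te\,dx,
\end{equation}
where $C$ is universal. We fix one such $R_T$ for each $T$.

\begin{lemma}\label{lem:chain}
Let $\sigma\ge0$ and $S:=(a-2h,a+\sigma+2h)\times(0,h)$. Let $T$ and $T'$ be the
rectangles of size $2h\times h$ at the left and right ends of $S$. Suppose that
horizontal lines cut $S$ into $m\ge1$ layers, and that $u$ is of class $W^{1,2}$
on $T$, on $T'$ and on each layer. Then
\[
 h^3|R_T-R_{T'}|^2\le C(mh+m^2\sigma)\int_Se\,dx.
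\]
\end{lemma}

\begin{proof}
Let $S_j=S\cap\{x_2\in I_j\}$ be a layer, $h_j$ its thickness, and
\[
 \mu_j:=\int_{S_j}e\,dx+\int_{T\cap S_j}|\nabla u-R_T|^2dx
 +\int_{T'\cap S_j}|\nabla u-R_{T'}|^2dx.
\]
By \eqref{eq:fjm}, $\sum_j\mu_j\le C\int_Se\,dx$. For fixed $j$ let
$K:=\lceil\sigma/h_j\rceil$ and $T_i:=(a+(i-1)h_j,a+(i+1)h_j)\times I_j$,
$0\le i\le K$. Consider the sets $T\cap S_j,T_0,\dots,T_K,T'\cap S_j$ with the
rotations $R_T,R_{T_0},\dots,R_{T_K},R_{T'}$. Two consecutive sets $P,P'$ share a
square of side $h_j$, so their rotations $R,R'$ obey
\[
 h_j^2|R-R'|^2\le2\int_P|\nabla u-R|^2dx+2\int_{P'}|\nabla u-R'|^2dx.
\]
We sum these $K+2$ inequalities and use \eqref{eq:fjm} on the $T_i$, which lie in
$S_j$ and cover each point at most twice. With Cauchy--Schwarz this gives
\[
 h_j^3|R_T-R_{T'}|^2\le C(K+2)h_j\,\mu_j\le C(h_j+\sigma)\mu_j.
\]
Taking cube roots, summing over $j$ and using H\"older's inequality, we obtain
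\[
 h\,|R_T-R_{T'}|^{2/3}
 \le Cm^{1/3}(h+m\sigma)^{1/3}\Big(\sum_j\mu_j\Big)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Discarding repeated $b_j$ and those outside $(0,h)\cap\frac hN\Z$ preserves
\eqref{eq:ansatz}, so we may assume $n\le N$. Let $\ell:=x_+-x_-\le L$. We extend
$u$ to $\R\times(0,h)$ by the two rigid motions in \eqref{eq:bc}, which adds no
energy.

Let $T^2:=(x_--2h,x_-)\times(0,h)$ and $T^3:=(x_+,x_++2h)\times(0,h)$, and set
$T^1:=T^2-(L+2h)e_1$ and $T^4:=T^3+(L+2h)e_1$. By \eqref{eq:bc} and
\eqref{eq:fjm}, $R_{T^1}=R_\alpha$ and $R_{T^4}=R_{-\alpha}$. We apply
Lemma~\ref{lem:chain} to the pairs $(T^1,T^2)$ and $(T^3,T^4)$ with $m=1$ and
$\sigma=L$, and to $(T^2,T^3)$ with $m=n$ and $\sigma=\ell$. As
$|R_\alpha-R_{-\alpha}|\ge\alpha$, the triangle inequality and \eqref{eq:W} yield
\[
 \alpha^2h^3\le C\max\{L,\;n^2\ell,\;nh\}\int_{\omega_h}W(\nabla u)\,dx.
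\]
If the maximum equals $L$ or $nh$, we obtain the first or the third bound.
Otherwise $n^2\ell>L\ge\ell$, hence $\ell>0$, $n\ge2$ and
$\calH^1(J_u)\ge c_Jn\ell/2$. Then
\[
 \energy_h[u]\ge c\Big(\gamma n\ell+\frac{\alpha^2h^3}{n^2\ell}\Big)
 \ge c\max\Big\{\frac{\alpha\gamma^{1/2}h^{3/2}}{N^{1/2}},\;
 \frac{\alpha^2h^3}{LN^2}\Big\}
\]
by the arithmetic-geometric mean inequality, $n\le N$ and $\ell\le L$. This gives
the second bound.
\end{proof}

\section{Discussion}\label{sec:discussion}

The three terms in \eqref{eq:hinge} are the costs of separating the layers, of
turning them, and of storing their excess length. The scale $\alpha^{1/3}h$ has a
direct explanation. To store a length $\alpha h$ in a ruck of width $\ell$ one
needs a slope $\beta\sim(\alpha h/\ell)^{1/2}$, and the rucks fit into one
another if $\beta\le\ell/h$. The two conditions are compatible when
$\ell\gtrsim\alpha^{1/3}h$. This takes the place of the analysis of the critical
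angle in \cite[Section 3.2]{CDO23}.

The three cases in the proof of Theorem~\ref{thm:upper} correspond to total
delamination, localized delamination of all plies, and localized delamination of
some of the plies. In the second case $\ell=M/(\gamma N)$ is of order
$\alpha^{1/3}\gamma^{-1/3}h^{4/3}N^{-1}$ if $M_1$ dominates, and of order
$\alpha\gamma^{-1/2}h^{3/2}N^{-3/2}$ if $M_2$ dominates. These are the
delamination lengths found in \cite{CDO23}.

The hinge of \cite{CDO23} is symmetric and resembles the experiments more closely
than ours, in which the buckle lies next to the bend. This difference does not
affect the scaling of the upper bound. We have not addressed the gap between
Theorems~\ref{thm:upper} and~\ref{thm:lower}, nor the removal of assumption
\eqref{eq:ansatz}.

\begin{thebibliography}{DHPB12}

\bibitem[BP09]{BP09}
L.~A.~A. Beex and R.~H.~J. Peerlings.
\newblock An experimental and computational study of laminated paperboard
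creasing and folding.
\newblock {\em Int. J. Solids Struct.}, 46:4192--4207, 2009.

\bibitem[CDO23]{CDO23}
S.~Conti, P.~Dondl, and J.~Orlik.
\newblock Variational modeling of paperboard delamination under bending.
\newblock {\em Mathematics in Engineering}, 2023, doi:10.3934/mine.2023039.
\newblock Numbering as in arXiv:2110.08672.

\bibitem[DHPB12]{DHPB12}
T.~Dodwell, G.~Hunt, M.~Peletier, and C.~Budd.
\newblock Multilayered folding with voids.
\newblock {\em Phil. Trans. R. Soc. A}, 370, 2012. arXiv:1105.4707.

\bibitem[Fed59]{Fed59}
H.~Federer.
\newblock Curvature measures.
\newblock {\em Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem[FJM02]{FJM02}
G.~Friesecke, R.~D. James, and S.~M{\"u}ller.
\newblock A theorem on geometric rigidity and the derivation of nonlinear plate
theory from three-dimensional elasticity.
\newblock {\em Comm. Pure Appl. Math.}, 55:1461--1506, 2002.

\bibitem[Kos13]{Kos13}
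P.~Koskinen.
\newblock Bending-induced delamination of van der Waals solids.
\newblock arXiv:1309.0917, 2013.

\end{thebibliography}
\end{document}
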